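\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newcommand{\dal}{\square}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\G}{{\mathcal G}}
\newcommand{\wii}{w^{\rm (ii)}}
\newcommand{\wf}{w^{\rm f}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\begin{document}
\title{A Short Proof of Global Existence for Coupled Wave and Klein-Gordon Systems in Three Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Katayama's theorem on small global solutions to quasi-linear systems of wave and Klein-Gordon equations in three space dimensions. The theorem is obtained in full, with Schwartz data, terms in divergence form, and arbitrary cubic terms. The bootstrap assumption is a single pointwise bound, the same for all components. Besides local existence, the proof uses the energy identity, the Sobolev inequality in a ball, Kirchhoff's formula, and an integration along rays which estimates the scaling derivative of the wave components.
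\end{abstract}

\section{Introduction}

This paper concerns small solutions $u=(u_1,\dots,u_N)$, with values in $\R^N$, of
\begin{align}
\label{System}
&(\dal+m_i^2)u_i=F_i(u,\pa u,\pa_x\pa u)\quad\text{in }(0,\infty)\times\R^3,\quad 1\le i\le N,\\
\label{Data}
&u(0,x)=\ve f(x),\quad \pa_tu(0,x)=\ve g(x).
\end{align}
Here $\dal=\pa_t^2-\Delta$, $m_i\ge0$, $\pa=(\pa_a)_{0\le a\le3}$ with $\pa_0=\pa_t$, and $\pa_x=\nabla=(\pa_1,\pa_2,\pa_3)$. The function $F=(F_i)$ is smooth, vanishes to second order at the origin, and has the form
\begin{equation}
\label{Quasi}
F=\sum_{k=1}^3\sum_{a=0}^3\gamma_{ka}(u,\pa u)\,\pa_k\pa_au+G(u,\pa u),
\end{equation}
where the $N\times N$ matrices $\gamma_{ka}$ satisfy
\begin{equation}
\label{Sym}
\gamma_{ka}={}^t\gamma_{ka},\qquad \gamma_{kl}=\gamma_{lk}\qquad(1\le k,l\le3,\ 0\le a\le3).
\end{equation}

When all masses are positive, small solutions are global (Klainerman~\cite{Kla85}, Shatah~\cite{Sha}). When all masses vanish, they may blow up (John~\cite{Joh}), but they are global under the null condition (Klainerman~\cite{Kla86}, Christodoulou~\cite{Chr}). The mixed case is harder, since the scaling operator $S=t\pa_t+x\cdot\nabla$ cannot be commuted with a Klein-Gordon equation. Georgiev~\cite{Geo90} treated it under a strong null condition. Katayama~\cite{Kat} then proved the much more general Theorem~\ref{Global} below. His proof combines Georgiev's decay estimate for the Klein-Gordon equation~\cite{Geo92}, the weighted $L^\infty$--$L^\infty$ estimates of Kubota and Yokoyama~\cite{KY} for waves and their derivatives, a normal form transformation, and a further splitting of some wave components.

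LeFloch and Ma~\cite{LM14} developed another approach, based on hyperboloids. It needs far fewer derivatives than \cite{Kat} or the present paper, but their theorem is for compactly supported data and purely quadratic nonlinearities, and does not include condition (b--ii) below. Semilinear models containing undifferentiated wave components were treated by Dong and Wyatt~\cite{DW} for compactly supported data, and by Zhang~\cite{Zha} for decaying data. We know of no proof of the whole of Theorem~\ref{Global} other than the original one. The cubic terms are a real part of the problem: an estimate $|w|\le C\ve t^{-1+\delta}$ with $\delta>0$ is not reproduced by the source $w^3$, so no loss can be allowed in the final estimate inside the light cone.

Our aim is a proof of the whole theorem that needs none of the four tools of \cite{Kat} just listed. It rests on three observations. First, one Sobolev inequality on translated hyperboloids gives decay for all components, both inside and outside the light cone. Second, the equation $\dal w=F$ is an ordinary differential equation for $Sw$ along rays from the origin, so $Sw$ can be estimated pointwise without commuting with $S$. Third, a pointwise estimate of $\pa_tv\cdot F$ shows that the lower order energy of a Klein-Gordon component $v$ is bounded, so no normal form is needed.

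Several ingredients are borrowed. Energy and Sobolev estimates on hyperboloids come from \cite{Kla85, Hoe, LM14}, and our foliation is a crude version of the Euclidean-hyperboloidal foliation of \cite{LM17}. The exterior weight is of the kind used by Lindblad and Rodnianski~\cite{LR}. The radial comparison in Kirchhoff's formula goes back to John~\cite{Joh}, and the potentials for equations in divergence form are taken from \cite{Kat}. Integration along rays is familiar for Klein-Gordon fields \cite{Kla85, LM17}, and Dong~\cite{Don} has estimated $S$ on wave components of a coupled system by the conformal energy. We have not found the pointwise estimate of Lemma~\ref{Scaling} in the literature, although the identity behind it is classical.

\section{The Main Result and an Example}

Order the components so that
\begin{equation}
\label{Mass}
m_i>0\ \text{ for }i\le N_1,\qquad m_i=0\ \text{ for }i>N_1,
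\end{equation}
where $0\le N_1\le N$. Write $u=(v,w)$, with $v=(u_1,\dots,u_{N_1})$ and $w=(w_1,\dots,w_{N_2})$, $N_2=N-N_1$. Let $F_i^{\rm (q)}$ be the quadratic part of the Taylor expansion of $F_i$ at the origin. Let $F_i^{\rm (W)}(w,\pa w,\pa_x\pa w)$ be what remains of $F_i^{\rm (q)}$ when $v$ and its derivatives are set equal to zero.

\begin{theorem}[Katayama \cite{Kat}]\label{Global}
Assume \eqref{Quasi}, \eqref{Sym}, \eqref{Mass}, and the following conditions.
\begin{enumerate}
\item[\rm (a)] For $i>N_1$, the null condition
$$F_i^{\rm (W)}\bigl(\lambda,(X_a\mu_j)_{j,a},(X_kX_a\mu'_j)_{j,k,a}\bigr)=0$$
holds for all $\lambda,\mu,\mu'\in\R^{N_2}$ and all $X\in\R^4$ with $X_0^2=X_1^2+X_2^2+X_3^2$.
\item[\rm (b)] The set $\{1,\dots,N_2\}$ is a disjoint union of two possibly empty sets ${\mathcal I}_1$ and ${\mathcal I}_2$ such that:
\begin{enumerate}
\item[\rm (b--i)] No $F_i^{\rm (q)}$, $1\le i\le N$, depends on an undifferentiated $w_l$ with $l\in{\mathcal I}_1$.
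\item[\rm (b--ii)] For each $k\in{\mathcal I}_2$ there are smooth functions $\G_{k,a}$ with
$$F_{N_1+k}(\phi,\pa\phi,\pa_x\pa\phi)=\sum_{a=0}^3\pa_a\{\G_{k,a}(\phi,\pa\phi)\}$$
for all $\R^N$-valued $\phi\in C^2$. The quadratic parts of the $\G_{k,a}$ do not depend on any undifferentiated $w_l$ with $l\in{\mathcal I}_1$.
\end{enumerate}
\end{enumerate}
Then for any $f,g$ in the Schwartz class ${\mathcal S}(\R^3;\R^N)$ there is $\ve_0>0$ such that, for $0<\ve\le\ve_0$, the problem \eqref{System}--\eqref{Data} has a unique solution $u\in C^\infty([0,\infty)\times\R^3;\R^N)$.
\end{theorem}

The proof also gives $|u|\le C\ve(1+t+|x|)^{-1}$. The corresponding bound in \cite{Kat} has a logarithmic factor near the light cone for the components $w_l$ with $l\in{\mathcal I}_1$.

The Dirac-Klein-Gordon equations (with at least one positive mass), the Dirac-Proca equations, and the Klein-Gordon-Zakharov equations are brought into this form in \cite{Kat}. The following model may be kept in mind while reading the proof.

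\begin{example}
The hypotheses hold, with ${\mathcal I}_1=\{1\}$ and ${\mathcal I}_2=\{2\}$, for
\begin{align*}
(\dal+1)v&=(\pa_tw_1)^2+w_2^2+vw_2,\\
\dal w_1&=v^2+vw_2+(\pa_tw_1)^2-|\nabla w_1|^2+w_1^3,\\
\dal w_2&=\pa_1(v^2+vw_2).
\end{align*}
\end{example}

\section{Preliminary Results}

We put $r=|x|$, $\omega=x/r$, $a_+=\max\{a,0\}$, and
$$\tau_+=1+t+r,\qquad \tau_-=1+|t-r|,\qquad \nu=1+(r-t)_+,\qquad \delta=\frac1{10}.$$
Thus $1\le\nu\le\tau_-\le\tau_+$. Let $Z$ be the family of the ten vector fields $\pa$, $\Omega=x\times\nabla$, and $L=x\pa_t+t\nabla$, and set $|\phi|_j=\sum_{|\alpha|\le j}|Z^\alpha\phi|$. These fields commute with $\dal+m^2$ and span a Lie algebra, and $[Z,\pa]$ is a constant linear combination of the $\pa_a$. In particular $|\pa\phi|_j\simeq\sum_{|\alpha|\le j}|\pa Z^\alpha\phi|$, where $\simeq$ means that the ratio lies between two positive constants.

Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1/4]$, and $\chi=0$ on $[1/2,\infty)$. For $T>0$ define
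$$H_T(x)=\Bigl(T^2+\int_0^r2\lambda\chi(\lambda/T)\,d\lambda\Bigr)^{1/2},$$
$$\Sigma_T=\{t=H_T(x)\},\qquad D_T=\{0\le t\le H_T(x)\}.$$
The leaf $\Sigma_T$ is a hyperboloid for $r\le T/4$ and is flat for $r\ge T/2$. We have $H_T(x)=TH_1(x/T)$ and
\begin{equation}
\label{Leaves}
T\le H_T\le\frac{\sqrt5}2T,\qquad|\nabla H_T|\le\frac12,\qquad\frac34\le\pa_TH_T\le\frac{\sqrt5}2.
\end{equation}
Hence the leaves foliate $\{t>0\}$, and $dx\,dt\simeq dx\,dT$. The region $D_T$ is star-shaped about the origin and contains the backward light cone of each of its points. Integrals over graphs are always taken with respect to $dx$.

We quote the classical local theory in the following form.

\begin{lemma}\label{Local}
There is $\eta_0>0$ such that the following holds for $f,g\in C_0^\infty$.
\begin{enumerate}
\item[\rm (i)] For small $\ve$, a smooth solution exists for $0\le t\le5$ and satisfies $|\pa^\alpha u|\le C_{\alpha,l}\,\ve(1+r)^{-l}$ there, for all $\alpha$ and $l$. The constants and the threshold for $\ve$ are uniform for $f,g$ in a bounded subset of ${\mathcal S}$.
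\item[\rm (ii)] A smooth solution in $\bigcup_{T<T_*}D_T$, $4<T_*<\infty$, with $|u|_2\le\eta_0$ extends to a smooth solution in $D_T$ for some $T>T_*$. It vanishes for large $r$.
\item[\rm (iii)] Two smooth solutions in a cone $\{t\ge0,\ r+2t\le R\}$ with the same data on its base coincide if one of them satisfies $|u|_2\le\eta_0$.
\end{enumerate}
\end{lemma}

These are the local existence theorem, the $C^1$ continuation criterion, and finite propagation speed for quasi-linear symmetric hyperbolic systems; see \cite{Kato} and \cite[Chapter 2]{Maj}. The decay in (i) follows by applying the $H^s$ estimates to data cut off near $x$. For (ii) one uses the coordinates $(T,x)$, $T\ge1$, in which \eqref{System} reads
$$A^{00}\pa_T^2u+2\sum_kA^{0k}\pa_T\pa_ku-\sum_{k,l}A^{kl}\pa_k\pa_lu=B,$$
with $A^{ab}$ and $B$ depending on $(T,x,u,\pa u)$. By \eqref{Sym} and \eqref{Leaves}, the $A^{ab}=A^{ba}$ are symmetric matrices, and $A^{00}$ and $(A^{kl})$ are uniformly positive when $(u,\pa u)$ is small. So this is a symmetric hyperbolic system for $(u,\pa_Tu,\nabla u)$.

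In the rest of this section, $\phi$ is a smooth function on $D_T$ that vanishes for large $r$, and $M\ge0$. Given a diagonal matrix $m$ of nonnegative masses and $b\in\R^3$ with $|b|\le1$, put
$$e_b[\phi]=|\nabla\phi+b\,\pa_t\phi|^2+(1-|b|^2)|\pa_t\phi|^2+|m\phi|^2.$$
Then
\begin{equation}
\label{Coercive}
e_b[\phi]\ge\tfrac13(1-|b|^2)|\pa\phi|^2+|m\phi|^2.
\end{equation}

\begin{lemma}\label{Energy}
Let $P=\dal+m^2-\sum\gamma_{ka}(t,x)\pa_k\pa_a$, where $\gamma$ is smooth, $|\gamma|\le1$, and \eqref{Sym} holds. If $h$ is Lipschitz, $0\le h\le H_T$, and $|\nabla h|\le1$, then
\begin{multline}
\label{EnergyIneq}
\int_{t=h(x)}\nu^{2M}\bigl(e_{\nabla h}[\phi]-C|\gamma||\pa\phi|^2\bigr)\le C\int_{t=0}\nu^{2M}e_0[\phi]\\
+C\iint_{D_T}\nu^{2M}\bigl(|\pa_t\phi||P\phi|+(|\gamma|+|\pa\gamma|)|\pa\phi|^2\bigr).
\end{multline}
Moreover, we have the Hardy inequality
\begin{equation}
\label{Hardy}
\int_{\Sigma_T}\nu^{2M}r^{-2}|\phi|^2\le C\int_{\Sigma_T}\nu^{2M}|\pa\phi|^2.
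\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Sym}, $2\pa_t\phi\cdot P\phi=\sum_a\pa_aJ^a+O(|\pa\gamma||\pa\phi|^2)$, where $J^0=e_0[\phi]$ and $J^k=-2\pa_t\phi\cdot\pa_k\phi$ up to errors $O(|\gamma||\pa\phi|^2)$. Consequently
$$J^0-\sum_kb_kJ^k=e_b[\phi]+O(|\gamma||\pa\phi|^2).$$
Write $\nu^{2M}=W(r-t)$, so that $0\le W'\le2MW$. Then
$$\sum_a(\pa_aW)J^a=-W'\Bigl(J^0-\sum_k\omega_kJ^k\Bigr)\le CW|\gamma||\pa\phi|^2.$$
Integrating $\sum_a\pa_a(WJ^a)$ over $\{0\le t\le h(x)\}$ gives \eqref{EnergyIneq}.

On $\Sigma_T$ the weight $W$ is a nondecreasing function of $r$. If a prime now denotes the radial derivative along $\Sigma_T$, then
$$\int_0^\infty W|\phi|^2dr=-\int_0^\infty r(W|\phi|^2)'dr\le2\int_0^\infty rW|\phi||\phi'|\,dr.$$
The Cauchy-Schwarz inequality and integration in $\omega$ give \eqref{Hardy}.
\end{proof}

The next lemma converts energy into decay. The shape of $\Sigma_T$ was chosen so that the piece of hyperboloid used in its proof lies in $D_T$.

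\begin{lemma}\label{Decay}
Let $\phi$ be scalar and $m\ge0$, and put
$$I=\sum_{|\alpha|\le2}\Bigl(\int_{t=0}\nu^{2M}e_0[Z^\alpha\phi]+\iint_{D_T}\nu^{2M}|\pa_tZ^\alpha\phi|\,|Z^\alpha(\dal+m^2)\phi|\Bigr).$$
At every point of $\Sigma_T$ with $t\ge4$, we have
$$m|\phi|+(\tau_-/\tau_+)^{1/2}|\pa\phi|\le C\tau_+^{-3/2}\nu^{4-M}I^{1/2},$$
with $C$ independent of $T$.
\end{lemma}

\begin{proof}
Call the point $(t_0,x_0)$, put $r_0=|x_0|$, and let $\tau_\pm^0$ and $\nu_0$ be the values of the weights there. Set $c=(r_0-t_0+1)_+\le\nu_0$ and $s^2=(t_0+c)^2-r_0^2$. The hyperboloid
$$t=h(x):=y(x)-c,\qquad y(x)=\sqrt{s^2+r^2},$$
passes through the point. Put $\rho=t_0/10$, and choose a closed ball $B$ of radius $\rho$ with
$$x_0\in B\subset\{r\le\max\{r_0,\rho\}\}.$$
On $B$ we have $|h-t_0|\le t_0/5$. In particular $h>0$ there.

We claim that $h\le H_T$ on $B$. If $c=0$, then $h^2-H_T^2$ is a nondecreasing function of $r$ which vanishes at $r_0$ and is constant for $r\le T/4$. Since $\rho\le T/4$, the claim follows. If $c>0$, then $r_0\ge r\ge\frac45t_0-1\ge t_0/2\ge T/2$ on $B$, so $h\le t_0=H_T$ there.

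On $B$ we also have $y\simeq y+r\simeq t_0+c\simeq\tau_+^0$. Therefore
$$y-r=\frac{s^2}{y+r}\simeq t_0+c-r_0=\max\{1,t_0-r_0\}\simeq\frac{\tau_-^0}{\nu_0},$$
and $1-|\nabla h|^2=s^2/y^2\simeq\tau_-^0/(\nu_0\tau_+^0)$. Furthermore $\nu_0\le C\nu$ on the graph of $h$ over $B$. This is trivial if $r_0\le t_0$, and otherwise $r-t=c-(y-r)\ge\nu_0-C$. Now apply \eqref{EnergyIneq} to $Z^\alpha\phi$, $|\alpha|\le2$, with $\gamma=0$ and the graph of $(\min\{h,H_T\})_+$. By \eqref{Coercive},
\begin{equation}
\label{Flux}
\int_B\Bigl(m^2|\phi|_2^2+\frac{\tau_-^0}{\nu_0\tau_+^0}|\pa\phi|_2^2\Bigr)(h(x),x)\,dx\le C\nu_0^{-2M}I.
\end{equation}

For any smooth $\varphi$,
$$\nabla\{\varphi(h(x),x)\}=y^{-1}\bigl((L+c\nabla)\varphi\bigr)(h(x),x).$$
Since $\rho\le y$ and $|\nabla y|\le1$ on $B$, it follows that
$$\rho^j|\nabla^j\{\varphi(h(x),x)\}|\le C\nu_0^2|\varphi|_2\qquad(j\le2).$$
Also $\tau_+^0\le3t_0\nu_0=30\rho\nu_0$. The embedding $H^2(B)\subset C(B)$, rescaled to radius $\rho$, thus yields
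$$|\varphi(t_0,x_0)|^2\le C\nu_0^7(\tau_+^0)^{-3}\int_B|\varphi|_2^2(h(x),x)\,dx.$$
Take $\varphi=\phi$ and $\varphi=\pa_a\phi$, and use \eqref{Flux}.
\end{proof}

Undifferentiated wave components are estimated by Kirchhoff's formula.

\begin{lemma}\label{Kirchhoff}
Let $K>0$, and suppose that the Cauchy data of the vector-valued function $\phi/K$ lie in a fixed bounded subset of ${\mathcal S}$.
\begin{enumerate}
\item[\rm (i)] If $\dal\phi=0$, then $|\phi|\le C_lK\tau_+^{-1}\tau_-^{-l}$ for every $l$.
\item[\rm (ii)] Let $\theta=0$ or $\theta=3\delta$. There is an absolute constant $\kappa>0$ such that
$$|\dal\phi|\le K\tau_+^{\theta-\delta-2}\tau_-^{\delta-1}\nu^{-1}+\kappa\tau_+^{-2}|\phi|\quad\text{in }D_T$$
implies $|\phi|\le CK\tau_+^{\theta-1}\nu^{-1}$ in $D_T$.
\end{enumerate}
The constants are independent of $T$.
\end{lemma}

\begin{proof}
The mean of a radial function $p$ over the sphere with center $x$ and radius $\sigma$ is
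$$\frac1{2r\sigma}\int_{|r-\sigma|}^{r+\sigma}\lambda p(\lambda)\,d\lambda.$$
For rapidly decreasing $p$ and $\sigma=t$, this is at most $C_l(1+t)^{-1}(1+r)^{-1}\tau_-^{-l-1}$. Since $\tau_+\le2(1+r)\tau_-$, Kirchhoff's formula gives (i).

For (ii), suppose first that $\phi$ has zero data and
$$|\dal\phi|\le p(t,r):=\tau_+^{\theta-\delta-2}\tau_-^{\delta-1}\nu^{-1}.$$
By Duhamel's principle and the substitution $a=\sigma+\lambda$, $b=\sigma-\lambda$,
\begin{align*}
|\phi|&\le\frac1{2r}\int_0^t\int_{|r-t+\sigma|}^{r+t-\sigma}\lambda p(\sigma,\lambda)\,d\lambda\,d\sigma\\
&\le\frac1{4r}\int_{|t-r|}^{t+r}(1+a)^{\theta-\delta-1}da\int_{-\infty}^{t-r}\frac{(1+|b|)^{\delta-1}}{1+(-b)_+}\,db.
\end{align*}
The second integral is at most $C\tau_-^\delta\nu^{-1}$. Since $0<|\theta-\delta|\le1$, the first is
$$C|\tau_+^{\theta-\delta}-\tau_-^{\theta-\delta}|\le C\max_\pm\tau_\pm^{\theta-\delta}\,\Bigl(1-\frac{\tau_-}{\tau_+}\Bigr)\le C\tau_+^\theta\tau_-^{-\delta}\,\frac r{\tau_+}.$$
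Thus $|\phi|\le C\tau_+^{\theta-1}\nu^{-1}$.

In general, put $A=\sup_{D_T}\tau_+^{1-\theta}\nu|\phi|<\infty$. Then $\tau_+^{-2}|\phi|\le Ap$, so $|\dal\phi|\le(K+\kappa A)p$. By (i) and the case just treated, $A\le CK+C_0\kappa A$ with an absolute constant $C_0$. Choose $\kappa=1/(2C_0)$.
\end{proof}

\section{Estimates for the Scaling Operator and the Null Forms}

Let $\Gamma=(S,Z)$. Although we never commute with $S$, it can be estimated as follows.

\begin{lemma}\label{Scaling}
Let $\theta\in[0,1]$, and suppose that
$$|\phi|_2+\tau_+\tau_-|\dal\phi|\le K\tau_+^{\theta-1}\quad\text{in }D_T.$$
Then $|\Gamma\phi|+\tau_-|\pa\phi|\le CK\tau_+^{\theta-1}$ in $D_T$.
\end{lemma}

\begin{proof}
The operator identity
$$(S+2)S=(t^2-r^2)\dal+\sum_{k=1}^3(L_k^2-\Omega_k^2)$$
holds in all of $\R^{1+3}$. Indeed, for $r<t$ it is the expression of $\dal$ in hyperbolic polar coordinates, and both sides have polynomial coefficients. Thus $\Phi=(S+2)S\phi$ satisfies $|\Phi|\le CK\tau_+^{\theta-1}$. For $z=(t,x)\in D_T$ and $0<\lambda\le1$,
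$$\frac d{d\lambda}\bigl\{\lambda^2(S\phi)(\lambda z)\bigr\}=\lambda\Phi(\lambda z),\qquad\tau_+(\lambda z)\ge\lambda\tau_+(z).$$
Integration over $0<\lambda\le1$ gives $|S\phi|\le CK\tau_+^{\theta-1}$. Finally, $\tau_-|\pa\phi|\le C|\Gamma\phi|$, because
$$(t^2-r^2)\pa_t=tS-x\cdot L,\qquad(t^2-r^2)\nabla=tL-xS+x\times\Omega.\qedhere$$
\end{proof}

We can therefore use Klainerman's original estimate for null forms \cite{Kla86}. We include its proof.

\begin{lemma}\label{Null}
Under condition {\rm (a)}, for $i>N_1$ and $j\ge0$,
$$\bigl|F_i^{\rm (W)}(w,\pa w,\pa_x\pa w)\bigr|_j\le C\tau_+^{-1}|\pa w|_{j+1}\sum_{|\alpha|\le j+1}|\Gamma Z^\alpha w|.$$
\end{lemma}

\begin{proof}
Let $Q$ stand for any of the null forms
$$Q_0(\phi,\varphi)=\pa_t\phi\,\pa_t\varphi-\nabla\phi\cdot\nabla\varphi,\qquad Q_{ab}(\phi,\varphi)=\pa_a\phi\,\pa_b\varphi-\pa_b\phi\,\pa_a\varphi.$$
Regard the left side of the identity in (a) as a quadratic form in $(\lambda,\mu,\mu')$. Each coefficient is a polynomial in $X$ vanishing on the cone, and so is divisible by $X_0^2-X_1^2-X_2^2-X_3^2$. The coefficients of terms containing $\lambda$ have degree at most one in $X_0$, hence vanish. The remaining coefficients can be cancelled by subtracting multiples of $Q_0(w_k,w_l)$ and $Q_0(w_k,\pa_cw_l)$. Modulo the forms $Q_{ab}$, the indices $a,b,c$ in $\pa_aw_k\,\pa_bw_l$ and $\pa_aw_k\,\pa_b\pa_cw_l$ can be permuted freely. It follows that $F_i^{\rm (W)}$ is a linear combination of terms $Q(w_k,w_l)$ and $Q(w_k,\pa_cw_l)$.

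For each of our ten fields, $ZQ(\phi,\varphi)-Q(Z\phi,\varphi)-Q(\phi,Z\varphi)$ is a linear combination of null forms in $\phi$ and $\varphi$. So it suffices to show that
$$|Q(\phi,\varphi)|\le C\tau_+^{-1}\bigl(|\Gamma\phi||\pa\varphi|+|\pa\phi||\Gamma\varphi|\bigr).$$
Put $\bar\pa=\nabla+\omega\pa_t$. Since $Q$ vanishes when both gradients are multiples of $(1,-\omega)$, we have $|Q(\phi,\varphi)|\le C(|\bar\pa\phi||\pa\varphi|+|\pa\phi||\bar\pa\varphi|)$. The identity $(t+r)\bar\pa=L+\omega S-\omega\times\Omega$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Global}}

We first take $f,g\in C_0^\infty$ in a fixed bounded subset of ${\mathcal S}$, and $\ve\le1$ so small that Lemma~\ref{Local}~(i) applies. The theorem will follow from one a priori estimate.

\begin{proposition}\label{Bootstrap}
There are $\eta\in(0,\eta_0]$ and $C_*>0$, independent of $\ve$, $T$, and the choice of $f,g$ in the bounded set, with the following property. If $T\ge4$, and $u$ is a smooth solution in $D_T$ which vanishes for large $r$ and satisfies
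\begin{equation}
\label{Hyp}
|u|_{12}\le\eta\,\tau_+^{-1}\quad\text{in }D_T,
\end{equation}
then $|u|_{12}\le C_*\ve\,\tau_+^{-1}$ in $D_T$.
\end{proposition}

Assume this for the moment. Let $T_*$ be the supremum of those $T$ for which a solution as in the proposition exists in $D_T$. For small $\ve$, Lemma~\ref{Local}~(i) gives $T_*>4$. If also $C_*\ve\le\eta/2$, then the proposition, Lemma~\ref{Local}~(ii), and continuity show that $T_*=\infty$.

For general $f,g\in{\mathcal S}$, apply this to the data $\chi(r/R)(f,g)$, $R\ge1$, which form a bounded subset of ${\mathcal S}$. We obtain global solutions $u_R$ for all $\ve\le\ve_0$, with $\ve_0$ independent of $R$. By Lemma~\ref{Local}~(iii), $u_R=u_{R'}$ in $\{r+2t\le R/4\}$ when $R'\ge R$. So $u=\lim_{R\to\infty}u_R$ is a smooth global solution, and it is unique, again by (iii). This proves Theorem~\ref{Global}.

\medskip
We turn to the proof of Proposition~\ref{Bootstrap}. Below, $\eta\le1$ is small, and $C$ is independent of $\ve$, $\eta$, and $T$.

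The constant and linear Taylor parts of $\G_{k,a}$ contribute nothing to the divergence in (b--ii), since $F$ vanishes to second order. We may therefore drop them. As in \cite{Kat}, let $\psi=(\psi_{k,a})$ solve
$$\dal\psi_{k,a}=\G_{k,a}(u,\pa u)\quad\text{in }D_T$$
with zero data. Then $\wii:=(w_k)_{k\in{\mathcal I}_2}$ is given by
\begin{equation}
\label{Potential}
w_k=\sum_{a=0}^3\pa_a\psi_{k,a}+\wf_k,\qquad\dal\wf_k=0.
\end{equation}
The bounds of Lemma~\ref{Local}~(i) hold for $\psi$ and $\wf$ as well when $t\le4$, by Kirchhoff's formula. In particular, the Cauchy data of $Z^\alpha(u,\psi,\wf)/\ve$ lie in bounded subsets of ${\mathcal S}$, and all the pointwise decay estimates below are trivial for $t\le4$. By Lemma~\ref{Kirchhoff}~(i),
\begin{equation}
\label{Free}
|\wf|_{20}\le C\ve\,\tau_+^{-1}\tau_-^{-6}.
\end{equation}

Put $U=(v,\wii,\pa u)$. By (b), the quadratic parts of $F$ and $\G=(\G_{k,a})$ are quadratic forms in $(U,\pa U)$. When $Z^\alpha$ with $|\alpha|\le j\le20$ is applied to $F$ or $\G$, all factors but one in each term carry at most $[j/2]\le10$ fields. Hence
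\begin{equation}
\label{Product}
|F|_j+|\G|_j\le C|U|_{[j/2]+1}|U|_{j+1}+C|u|_{12}^2\bigl(|U|_{j+1}+|w|_j\bigr),
\end{equation}
where the last term accounts for all terms of order three or more. For $j=20$, the only factors in this expansion that are not bounded by $C(|U|_{20}+|w|_{20})$ are the $Z^\alpha\pa_k\pa_au$ with $|\alpha|=20$. They have the coefficients $\gamma_{ka}$, and they differ from $\pa_k\pa_aZ^\alpha u$ by $O(|\pa u|_{20})$. Put
$$F_\alpha=Z^\alpha F-\sum_{k,a}\gamma_{ka}\pa_k\pa_aZ^\alpha u.$$
Since $|U|_{11}\le C|u|_{12}$, the assumption \eqref{Hyp} gives
\begin{equation}
\label{Top}
|F|_{19}+|\G|_{20}+\sum_{|\alpha|\le20}|F_\alpha|\le C\eta\,\tau_+^{-1}\bigl(|U|_{20}+r^{-1}|w|_{20}\bigr).
\end{equation}

\smallskip
{\it Step 1: Energy Estimate.}
For $0<\sigma\le T$, put $\|\phi\|_\sigma^2=\int_{\Sigma_\sigma}\nu^{10}|\phi|^2$ and
$$E(\sigma)=\ve+\bigl\||v|_{20}+|\pa u|_{20}+|\pa\psi|_{20}\bigr\|_\sigma.$$
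By \eqref{Potential} and \eqref{Free}, $\||U|_{20}\|_\sigma\le CE(\sigma)$. By \eqref{Hardy}, $\|r^{-1}|w|_{20}\|_\sigma\le CE(\sigma)$. So the left side of \eqref{Top} has norm at most $C\eta(1+\sigma)^{-1}E(\sigma)$. Moreover $|\gamma|+|\pa\gamma|\le C\eta\tau_+^{-1}$.

Apply \eqref{EnergyIneq} in $D_\sigma$, with $h=H_\sigma$ and $M=5$, to $Z^\alpha u$ and (with $\gamma=0$) to $Z^\alpha\psi$, for $|\alpha|\le20$. For small $\eta$, \eqref{Leaves} and \eqref{Coercive} give
$$E(\sigma)^2\le C\ve^2+C\eta\int_0^\sigma\frac{E(\lambda)^2}{1+\lambda}\,d\lambda.$$
If $C\eta\le2\delta$, Gronwall's lemma yields $E(\sigma)\le C\ve(1+\sigma)^\delta$.

\smallskip
{\it Step 2: Decay with a Small Loss.}
Apply Lemma~\ref{Decay} on each leaf $\Sigma_\sigma$, with $M=5$, to the components of $Z^\alpha(u,\psi)$ with $|\alpha|\le17$. By \eqref{Top} and Step~1,
$$I\le C\ve^2+C\int_0^\sigma\frac{E(\lambda)^2}{1+\lambda}\,d\lambda\le C\ve^2(1+\sigma)^{2\delta}.$$
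Since $1+\sigma\le\tau_+$ on $\Sigma_\sigma$, we obtain, using \eqref{Potential} and \eqref{Free} for $\wii$,
\begin{equation}
\label{Rough}
|v|_{17}\le C\ve\,\tau_+^{\delta-3/2}\nu^{-1},\qquad|U|_{17}\le C\ve\,\tau_+^{\delta-1}\tau_-^{-1/2}\nu^{-1}.
\end{equation}

\smallskip
{\it Step 3: The Wave Components and the Scaling Operator.}
From \eqref{Product}, \eqref{Hyp}, and \eqref{Rough},
$$|F|_{16}+|\G|_{16}\le C\ve\,\tau_+^{2\delta-2}\tau_-^{-1}\nu^{-1}+C\eta^2\tau_+^{-2}|w|_{16}.$$
For small $\eta$, Lemma~\ref{Kirchhoff}~(ii) with $\theta=3\delta$ applies to $(Z^\alpha w,Z^\alpha\psi)_{|\alpha|\le16}$. Inserting the result in the last inequality, we get
\begin{equation}
\label{Source}
|w|_{16}+|\psi|_{16}\le C\ve\,\tau_+^{3\delta-1},\qquad|F|_{16}+|\G|_{16}\le C\ve\,\tau_+^{2\delta-2}\tau_-^{\delta-1}.
\end{equation}
Thus Lemma~\ref{Scaling} with $\theta=3\delta$ applies to $Z^\alpha w$ and $Z^\alpha\psi$ for $|\alpha|\le14$. Together with \eqref{Potential} and \eqref{Free}, it gives
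\begin{equation}
\label{Improved}
\sum_{|\alpha|\le14}|\Gamma Z^\alpha w|+\tau_-\bigl(|\pa w|_{14}+|\wii|_{14}\bigr)\le C\ve\,\tau_+^{3\delta-1}.
\end{equation}

\smallskip
{\it Step 4: Sharp Decay of the Klein-Gordon Components.}
Apply Lemma~\ref{Decay} again, now with $M=0$, to the components of $Z^\alpha v$ with $|\alpha|\le14$. We estimate $I$ by the pointwise bounds \eqref{Rough} and \eqref{Source}:
\begin{align*}
\iint_{D_T}|v|_{17}|F|_{16}\,dx\,dt&\le C\ve^2\int_0^\infty\!\!\int_0^\infty\tau_+^{3\delta-7/2}\tau_-^{\delta-1}r^2\,dr\,dt\\
&\le C\ve^2\int_1^\infty\tau^{4\delta-3/2}\,d\tau\le C\ve^2.
\end{align*}
Hence $I\le C\ve^2$, and
\begin{equation}
\label{Sharp}
|v|_{14}\le C\ve\,\tau_+^{-3/2}\quad\text{for }r\le t.
\end{equation}

\smallskip
{\it Step 5: Conclusion.}
Let $i>N_1$. We sort the quadratic terms of $F_i$ according to the number of factors coming from $v$. By (b--i),
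\begin{align*}
|F_i|_{12}\le{}&C|v|_{14}^2+C|v|_{14}\bigl(|\pa w|_{13}+|\wii|_{12}\bigr)+\bigl|F_i^{\rm (W)}\bigr|_{12}\\
&+C\eta^2\tau_+^{-2}|U|_{13}+C\eta^2\tau_+^{-2}|w|_{12}.
\end{align*}
We claim that each of the first four terms is at most $C\ve p$, where
$$p=\tau_+^{-\delta-2}\tau_-^{\delta-1}\nu^{-1}.$$
For $r\le t$, the first term is at most $C\ve\tau_+^{-3}\le C\ve p$ by \eqref{Sharp}. For $r\ge t$ we have $\nu=\tau_-$, and \eqref{Rough} bounds it by $C\ve\tau_+^{2\delta-3}\tau_-^{-1}\nu^{-1}\le C\ve p$. By \eqref{Rough}, \eqref{Improved}, and Lemma~\ref{Null}, the second, third, and fourth terms are at most $C\ve$ times
$$\tau_+^{4\delta-5/2}\tau_-^{-1}\nu^{-1},\qquad\tau_+^{4\delta-3}\tau_-^{-1/2}\nu^{-1},\qquad\tau_+^{\delta-3}\tau_-^{-1/2}\nu^{-1},$$
respectively. The first of these three weights is the largest, and it is at most $p$ because $4\delta-5/2=-\delta-2$. This proves the claim.

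Lemma~\ref{Kirchhoff}~(ii) with $\theta=0$, applied to $(Z^\alpha w)_{|\alpha|\le12}$, now gives $|w|_{12}\le C\ve\tau_+^{-1}$. By \eqref{Rough}, also $|v|_{12}\le C\ve\tau_+^{-1}$. Proposition~\ref{Bootstrap} is proved. \qed

\end{document}
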